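\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{Probably Intersecting Uniform Families of Almost Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{question}[lemma]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\St}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Lex}{\mathcal L}
\newcommand{\ner}{[n]^{(r)}}
\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
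\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\maketitle

\begin{abstract}
Take $m$ subsets of $\{1,\ldots,n\}$, each of size $r$, and keep each of them
independently with probability $p$. Katona, Katona and Katona asked which
choice of sets makes the surviving family most likely to be intersecting.
Russell showed that some optimal family is left-compressed. For $r\ge3$,
optimal families have been found only for a vanishing proportion of the
non-trivial values of $m$.

For every fixed $p$, we treat almost all $m$, uniformly over all large
$n\ge2r+3$. There are two regimes. If the last star of the lexicographic
family of order $m$ lacks at most $\binom{n-r-2}{r-1}$ sets, and $r\ge4$,
then that family is the unique optimum, up to a bounded number of sets when
$p<1/2$. If it lacks at least $\binom{n-r}{r-1}$ sets, and $r\ge5$, then every
optimal family consists of full stars and a solution of the Kleitman--West
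edge-isoperimetric problem, and the lexicographic family need not be optimal.

The main tool is an extremal result for random unions: for $p\ge1/2$, initial
segments of the colexicographic order minimize the expected number of points
covered by a random subfamily.
\end{abstract}

\section{Introduction}\label{intro}
A family of sets is {\it intersecting} if no two of its members are disjoint.
Write $\ner$ for the family of all $r$-subsets of $[n]=\{1,\ldots,n\}$, and
call $\St_x=\{A\in\ner:x\in A\}$ the {\it star} at $x$. The theorem of
Erd\H os, Ko and Rado~\cite{ekr} says that, for $n\ge2r$, no intersecting
subfamily of $\ner$ is larger than a star. How close to intersecting can a
larger family be?

Katona, Katona and Katona~\cite{kkk} proposed a probabilistic way to measure
this. Let $\A_p$ be the random family which keeps each member of $\A$
independently with probability $p$.

\begin{problem}[\cite{kkk}]\label{puni}
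Given $n$, $r$, $p$ and $m$ with $\binom{n-1}{r-1}<m<\binom nr$, which
families $\A\subset\ner$ of order $m$ maximize
$\prob(\A_p\text{\rm\ is intersecting})$?
\end{problem}

We call such families {\it optimal}. When $p=1/2$, they are the families of
order $m$ with the most intersecting subfamilies.

The same question was asked in~\cite{kkk} for arbitrary subsets of $[n]$. In
that setting, Russell~\cite{russell} proved that the families
$\{A:|A|\ge r\}$ are optimal, and Russell and Walters~\cite{rw} proved that
optimal families cannot be chosen to be nested.

Much less is known about Problem~\ref{puni}. The case
$m=\binom{n-1}{r-1}+1$ is settled in~\cite{kkk}, and Russell~\cite{russell}
showed that there is always a left-compressed optimal family. The natural
candidate is the family $\Lex(m)$ of the first $m$ sets in the
{\it lexicographic} order, in which $A$ precedes $B$ if
$\min(A\triangle B)\in A$. To describe it, define $s$ and $j$ by
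\begin{equation}\label{sj}
m=\binom nr-\binom{n-s}r-j,\qquad 0\le j<\binom{n-s}{r-1}.
\end{equation}
Thus $2\le s\le n-r$, and $\Lex(m)$ is the union of $s$ stars, with $j$ sets
missing from the last. Das and Sudakov~\cite{ds} proved that $\Lex(m)$ is
optimal when $r=2$ and $s\le n/32$. For $r\ge3$ and $n\ge n_0(r,s)$ they
found the rough structure of optimal families, and they proved that $\Lex(m)$
is optimal when it is a union of $s-1$ stars and at most $n-s-r+2$ further
sets. Their results hold for all $p$ at once, but for $r\ge3$ they reach a
vanishing proportion of the values of $m$, and they need $r$ and $s$ to be
small compared with $n$.

In this paper we fix $p$ and deal with almost every $m$, allowing $r$ to be
nearly as large as $n/2$. The answer is governed by $j$. Our main result
concerns the case where $j$ is not too large.

\begin{theorem}\label{tlex}
For each $p\in(0,1)$ there is a constant $M$ with the following property. Let
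$r\ge4$ and $n\ge\max(2r+3,M)$, and let $\A\subset\ner$ be an optimal family
of order $m$, where $j\le\binom{n-r-2}{r-1}$.

If $p\ge1/2$ then $\A$ is isomorphic to $\Lex(m)$. If $p<1/2$ then the same
holds for all but at most $M\binom{n-1}{r-1}$ values of $m$, and for those
values it holds after at most $M$ sets of $\A$ are replaced.
\end{theorem}

The condition on $j$ holds whenever $\Lex(m)$ is a union of stars, and it
holds for {\it every} $m$ with $s\ge r+2$. The exceptions for small $p$ really
occur, as we show in \S\ref{end}. For $r=2$ and $r=3$ we obtain the same
conclusions whenever $s\ge(\log n)^2$.

When $j$ is a little larger, the answer changes. Call two $r$-sets
{\it adjacent} if they have $r-1$ points in common. The {\it Kleitman--West
problem} asks for a family of $r$-sets, of given order and on a given ground
set, with the most adjacent pairs. Ahlswede and Katona~\cite{ak} solved it for
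$r=2$, where the solutions are already not nested. For the general problem
see~\cite{harper,ac,dgs,zeng}.

\begin{theorem}\label{tkw}
For each $p\in(0,1)$ there is a constant $M$ with the following property. Let
$r\ge5$ and $n\ge\max(2r+3,M)$, and let $\A\subset\ner$ be an optimal family
of order $m$, where $j\ge\binom{n-r}{r-1}$. Then $\A$ is isomorphic to
$\St_1\cup\cdots\cup\St_{s-1}\cup\R$, where $\R\subset[s,n]^{(r)}$ has the
most adjacent pairs among all subfamilies of $[s,n]^{(r)}$ of its order.
\end{theorem}

So Problem~\ref{puni} contains the Kleitman--West problem in this range, and
we shall see that $\Lex(m)$ can fail to be optimal there. Russell and
Walters~\cite{rw} met adjacent pairs in a similar way among the $2$-sets in
the non-uniform problem.

Together, the two theorems leave very few orders uncovered.

\begin{corollary}\label{almost}
Fix $p\in(0,1)$, and let $n\to\infty$ with $2\le r\le(n-3)/2$. For all but a
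proportion $o(1)$ of the values of $m$, either $\Lex(m)$ is the unique optimal
family up to isomorphism, or the conclusion of Theorem~\ref{tkw} holds. If
$r=o(\sqrt n)$ then the first alternative holds for all but a proportion
$o(1)$ of the values of $m$.
\end{corollary}

Let us outline the method. Put $q=1-p$ and $\C=\ner-\A$. Intersecting
subfamilies typically lie in a star. This suggests that the probability we
wish to maximize is roughly proportional to $\sum_xq^{d(x)}$, where $d(x)$ is
the number of members of $\C$ containing $x$. That sum is the expected number
of points left uncovered by $\C_p$. We are therefore led to ask which family
of given order has the smallest expected union after random sampling.

A small example shows that some care is needed. Compare two graphs with four
edges: the star, and the triangle with a pendant edge. The expected union for
the first exceeds that for the second by $p^2(1-q-q^2)$, which changes sign at
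$p=(3-\sqrt5)/2$. So it is not always best to use as few points as possible.
We show that it is best when $p\ge1/2$, and for every $p$ once the family is
large. Applying this fact repeatedly, to the family and to a dual family,
forces the whole structure.

There is a second obstacle. The differences between competing values of
$\sum_xq^{d(x)}$ are extremely small, and when $s\le r$ they do not dominate
the contribution of subfamilies lying in no star. Subfamilies with one set
outside a star turn out to give a weighted form of the same problem about
unions. Those with two sets outside a star count adjacent pairs. We have to
show that all others are negligible.

This last step is carried out in \S\ref{count}. Random unions are studied in
\S\ref{unions}, and the theorems are proved in \S\ref{main}. In \S\ref{end} we
discuss the cases that remain open.

We write $[a,b]=\{a,\ldots,b\}$, $V^{(k)}$ for the family of $k$-subsets of
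$V$, and $X-Y$ for set difference. The {\it degree} $d_\F(x)$ is the number of
members of $\F$ containing $x$. Throughout, $p$ is fixed, $q=1-p$ and
$\lambda=p/q$. Constants may depend on $p$ but on nothing else; in particular,
asymptotic statements are uniform in $r$ and $m$.

\section{Counting intersecting subfamilies}\label{count}
In this section we expand the probability that $\A_p$ is intersecting
according to the number of sets lying outside a star. We assume that $r\ge4$,
that $n\ge2r+3$ and that $n$ is large. Put
$$N=\binom nr,\quad D=\binom{n-1}{r-1},\quad
\Delta_t=\binom{n-r-1-t}{r-1-t},\quad\kappa=\Delta_0+\Delta_1.$$
Pascal's identity gives
\begin{equation}\label{pascal}
\begin{gathered}
\binom{n-r-2}{r-1}=\Delta_0-\Delta_1,\qquad
\binom{n-r-3}{r-2}=\Delta_1-\Delta_2,\\
\binom{n-r}{r-1}\ge\kappa+\Delta_2.
\end{gathered}
\end{equation}
If $r=4$ then $\Delta_2=n-7$, and if $r\ge5$ then
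$\Delta_2\ge\binom{n-r-3}2\ge n^2/9$. In both cases $\log N=o(\Delta_2)$.

Give a family $\B\subset\ner$ the {\it weight} $q^D\lambda^{|\B|}$. The
subfamilies of a family $\K$ then have total weight $q^{D-|\K|}$. Let $W(\A)$
be the total weight of the intersecting subfamilies of $\A$. Since
$$W(\A)=q^{D-|\A|}\,\prob(\A_p\text{ is intersecting}),$$
the optimal families are those maximizing $W$.

For a family $\T$ of $r$-sets avoiding $x$, let $\Gamma_x(\T)$ consist of the
members of $\St_x$ that are disjoint from some member of $\T$. Then
\begin{equation}\label{nbhd}
|\Gamma_x(\T)|\quad
\begin{cases}
=\Delta_0&\text{if }|\T|=1,\\
=\kappa&\text{if $\T$ is an adjacent pair},\\
\ge\kappa+\binom{n-r-3}{r-2}&\text{if $\T$ is a non-adjacent pair},\\
\ge\kappa+\Delta_2&\text{if }|\T|\ge3.
\end{cases}
\end{equation}
Indeed, after a first set $A$, a second set $B$ contributes the members of
$\St_x$ that avoid $B$ and meet $A-B$. A third set $C$ contributes at least
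those that avoid $C$ and contain a given point of $A-C$ and a given point of
$B-C$.

The {\it diversity} of $\B$ is $\gamma(\B)=\min_x|\B-\St_x|$. We need four
known results.

\begin{itemize}
\item[(A)] (Frankl~\cite{frankl}, in the form of Kupavskii and
Zakharov~\cite{kz}.) If $n>2r$, $r\ge4$ and $\B\subset\ner$ is intersecting
with $\gamma(\B)\ge n-r$, then $|\B|\le D-\binom{n-r}{r-1}+n-r$.

\item[(B)] (Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{bddls}.) There
are at most $N^{\binom{2r}r/2}$ maximal intersecting subfamilies of $\ner$.

\item[(C)] (The Kruskal--Katona theorem, in the form of
Lov\'asz~\cite{lovasz}.) If a family of $w$-sets has order $\binom zw$ with
$z\ge w$ real, and $k\le w$, then at least $\binom zk$ sets of size $k$ lie
inside its members.

\item[(D)] (Das and Tran~\cite[Theorem 1.2]{dt}, for one star.) There is an
absolute constant $C>1$ with the following property. Let $n>2r$, and let
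$\K\subset\ner$ have order $(1-\alpha)D$ and at most $\beta D\Delta_0$
disjoint pairs, where $\max(2|\alpha|,|\beta|)\le(n-2r)/(400C^2n)$. Then, for
some $x$,
$$|\K\triangle\St_x|\le C(\alpha+2\beta)\frac n{n-2r}D.$$
\end{itemize}

It is known that almost all intersecting families lie in stars in our range
of $n$: see~\cite{bddls,bglw} and, for $n$ closest to $2r$, Yang~\cite{yang}
and Li~\cite{li}. We need a weighted estimate with a precise exponent. For
large $n/r$ we follow~\cite{bddls}. For bounded $n/r$ we use containers, in
the manner of Kleitman and Winston~\cite{kw} and Sapozhenko~\cite{sap}.

\begin{lemma}\label{lfar}
The intersecting families of diversity at least $3$ have total weight at most
$q^{\kappa+\Delta_2-n-o(\Delta_2)}$.
\end{lemma}

\begin{proof}
Suppose first that $n\ge6r$. An intersecting family of diversity
$\gamma\ge3$ has order at most $D-\kappa-\Delta_2+n$. This follows
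from~\eqref{nbhd} if $\gamma<n-r$, and from (A) and~\eqref{pascal} otherwise.
Diversity does not decrease when we pass to a maximal intersecting family, so
by (B) the total weight is at most $N^{4^r}q^{\kappa+\Delta_2-n}$. As
$$\Delta_2\ge\Bigl(\frac{n-r-3}{r-3}\Bigr)^{r-3}\ge5^{r-4}\frac n{2r},$$
we have $4^r\log N\le4^rr\log n=o(\Delta_2)$, as required.

From now on let $n<6r$. Then $\Delta_0=O(\Delta_2)$ and
$\Delta_0\ge\binom{r+2}3=\Omega(n^3)$. Each $r$-set is disjoint from
$\binom{n-r}r<5\Delta_0$ others. Given an intersecting family $\B$ of
diversity $\gamma\ge3$, choose $x$ such that $\T=\B-\St_x$ has order $\gamma$,
and put $a=|\Gamma_x(\T)|$. The families giving rise to a particular pair
$(x,\T)$ have total weight at most $\lambda^\gamma q^a$. We consider three
cases.

\medskip\noindent{\it Case 1: $\gamma\le n^2\Delta_0$.}
We claim that $a\ge n^{3/2}\gamma$. Put $f=n-2r$ and $w=n-r-1$, so that
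$\Delta_0=\binom wf$, and write $\gamma=\binom{w+y}w$ with $y\ge0$ real.
Applying (C) to the complements in $[n]-\{x\}$ of the members of $\T$ gives
\begin{equation}\label{ratio}
\frac a\gamma\ge\binom{w+y}{r-1}\Big/\binom{w+y}w
=\prod_{i=1}^f\frac{r-1+i}{y+i}.
\end{equation}
If $f\le n^{1/5}$ then
$\binom{w+f+3}w\ge\Delta_0(w/(f+3))^3>n^2\Delta_0$. So $y\le f+3$, and the
product is at least $(r/(2f+3))^3\ge n^{3/2}$.

If $f>n^{1/5}$, note that $\binom{w+r}w\ge D\ge(6/5)^{r-1}\Delta_0$. For
integers $z$ with $r/2\le z\le r$, replacing $z$ by $z-1$ divides
$\binom{w+z}w$ by at most $12$. Since $12^{1/20}<6/5$, it follows that
$y\le r-\lfloor r/20\rfloor$. Each factor in~\eqref{ratio} is now at least
$1+1/200$, and the claim again follows.

Combining the claim with~\eqref{nbhd}, we get
$a\ge(1-n^{-1/4})(\kappa+\Delta_2)+n^{5/4}\gamma$. So the total weight in this
case is at most
$$nq^{(1-n^{-1/4})(\kappa+\Delta_2)}
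\sum_{\gamma\ge3}\bigl(2^n\lambda q^{n^{5/4}}\bigr)^\gamma
\le q^{\kappa+\Delta_2-o(\Delta_2)}.$$

\medskip
In the other two cases $\gamma>n^2\Delta_0$. We fix $x$, $\gamma$ and $a$,
which can be done in at most $nN^2$ ways, and begin by locating $\T$ roughly.
Build $\U\subset\T$ greedily, adding a set whenever this increases
$|\Gamma_x(\U)|$ by at least $\Delta_0/2$. Then $|\U|\le2a/\Delta_0$. Let
$\T'$ consist of the $r$-sets that avoid $x$ and are disjoint from more than
$\Delta_0/2$ members of $\Gamma_x(\U)$. Then $\T\subset\T'$, and counting
disjoint pairs gives $|\T'|\le10a$. As $\T'$ is determined by $\U$, there are
at most $\exp(O(a/n^2))$ possibilities for it.

\medskip\noindent{\it Case 2: $\gamma>n^2\Delta_0$ and $a\ge\gamma\log n$.}
The weight is at most
$$\exp(O(a/n^2))\binom{10a}\gamma\lambda^\gamma q^a\le e^{o(a)}q^a
\le q^{n^2\Delta_0/2}.$$

\medskip\noindent{\it Case 3: $\gamma>n^2\Delta_0$ and $a<\gamma\log n$.}
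Put $\Delta'=n^{-3/2}\Delta_0$, and start from the family $\St_x\cup\T'$. As
long as some member of $\B$ is disjoint from at least $\Delta'$ members of the
current family, record it and delete all sets disjoint from it. When this
stops, let $\K$ consist of those remaining sets that are disjoint from fewer
than $\Delta'$ remaining sets. Then $\B\subset\K$.

Deleted sets lie in $\T'\cup\Gamma_x(\T)$, so at most $11a/\Delta'$ sets are
recorded. Recorded sets lie in $\T'\cup\Gamma_x(\T')$, which has order at most
$20a\Delta_0$. The family $\K$ is determined by $\T'$ and the recorded sets,
so the number of possibilities for $\K$ is at most
$$\exp\Bigl(O\Bigl(\frac a{n^2}+\frac{a\log\Delta_0}{\Delta'}\Bigr)\Bigr)
\le\exp\Bigl(O\Bigl(\frac{a\log n}{n^{3/2}}\Bigr)\Bigr)=\exp(o(\gamma/n)).$$
Each disjoint pair in $\K$ includes a member of $\T'$, so $\K$ has at most
$10a\Delta'=o(\gamma\Delta_0/n)$ disjoint pairs.

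Let $\theta=1/(800C^2)$, with $C$ as in (D). We claim that
$|\K|<D-\theta\gamma/n$. Suppose not. Since $\gamma\le|\B|\le D$, we may
choose $\K'$ of order $\min(|\K|,D)$ with $\B\subset\K'\subset\K$, and apply
(D) with $0\le\alpha\le\beta=\theta\gamma/(nD)$. We find a star containing all
but at most $3C\theta\gamma<\gamma$ members of $\B$, a contradiction. Hence
the weight in this case is at most
$$\exp(o(\gamma/n))\,q^{\theta\gamma/n}\le q^{\theta n\Delta_0/2}.$$

Even after multiplication by $nN^2$, the bounds in Cases 2 and 3 are less than
$q^{3\Delta_0}\le q^{\kappa+\Delta_2}$.
\end{proof}

Now let $\A\subset\ner$ and $\C=\ner-\A$. For $t=0,1,2$, put
$$W_t(\A)=\lambda^t\sum_{x\in[n]}\sum_\T
q^{|(\C\cap\St_x)\cup\Gamma_x(\T)|},$$
where $\T$ runs over the intersecting subfamilies of $\A-\St_x$ of order $t$.
The term for $(x,\T)$ is the total weight of the intersecting families
$\B\subset\A$ with $\B-\St_x=\T$. We call $x$ the {\it centre} of this term.
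In particular, $W_0(\A)=\sum_xq^{d_\C(x)}$.

\begin{corollary}\label{expand}
Uniformly over all $\A\subset\ner$, we have
\begin{align}
W&=W_0+O(q^{\Delta_0-o(\Delta_2)}),\label{w0}\\
W&=W_0+W_1+O(q^{\kappa-o(\Delta_2)}),\label{w1}\\
W&=W_0+W_1+W_2+o(q^\kappa)\qquad\text{if }r\ge5.\label{w2}
\end{align}
\end{corollary}

\begin{proof}
The sum $W_0+W_1+W_2$ counts each intersecting subfamily of diversity at most
$2$ at least once and at most $n$ times. If a family is counted with two
centres $x$ and $y$, then all but at most four of its members contain both $x$
and $y$. So the overcount is at most $N^{O(1)}q^{D-\binom{n-2}{r-2}}$, and the
exponent here is $\binom{n-2}{r-1}\ge\kappa+\Delta_2$. By Lemma~\ref{lfar},
$$|W-W_0-W_1-W_2|\le q^{\kappa+\Delta_2-n-o(\Delta_2)}.$$
This gives~\eqref{w2}. For the other two estimates, note that
$\Delta_2\ge n-7$, and that $W_1\le nN\lambda q^{\Delta_0}$ and
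$W_2\le nN^2\lambda^2q^\kappa$ by~\eqref{nbhd}.
\end{proof}

\section{Random unions}\label{unions}
We now ask which families have the smallest union after random sampling. In
\S\ref{span} we study the distribution of the size of the union. In
\S\ref{spare} we show that it does not pay to use more points than necessary.
In \S\ref{colex} we deduce the structure of the best families.

Throughout this section, $V$ is a finite set, $\F\subset V^{(k)}$ has order
$c\ge1$, and $u\ge k$ is the least integer with $\binom uk\ge c$. The
{\it span} of a family is the size of its union. Thus $u$ is the least
possible span of $\F$. We write $X$ for the span of $\F_p$.

In the {\it colex} order on $k$-sets of positive integers, $A$ precedes $B$ if
$\max(A\triangle B)\in B$. Let $\F^0$ consist of the first $c$ sets in this
order, and let $X^0$ be the span of $\F^0_p$.

\subsection{The distribution of the span}\label{span}
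\begin{lemma}\label{ldist}
There is a constant $\beta>0$ such that the following hold whenever $k\ge2$,
$u\ge k+2$ and $u$ is sufficiently large:
\begin{itemize}
\item[(i)] $\prob(X\le u-2)\le\exp\bigl(-\beta\binom{u-2}{k-1}\bigr)$;
\item[(ii)] $\prob(X\le u-1)\le q^{c-\binom{u-1}k}+e^{-\beta u}$;
\item[(iii)] if $\F$ has span greater than $u$ then $\prob(X>u)\ge\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the members of $\F$ arrive at independent exponential times of rate $1$,
so that $\F_p$ consists of those arriving by time $\tau=\log(1/q)$. Let $T$ be
the time at which the span first becomes at least $u-1$. While the span is
$z$, it increases at rate at least $\rho_z=c-\binom zk$. Before time $T$ it
takes values in $\{0\}\cup[k,u-2]$, and $\rho_0=\rho_{k-1}$. So, with
$\theta=\rho_{u-2}/2$,
$$\ex e^{\theta T}\le\prod_{z=k-1}^{u-2}\Bigl(1-\frac\theta{\rho_z}\Bigr)^{-1}
\le\exp\Bigl(2\theta\sum_{z=k-1}^{u-2}\frac1{\rho_z}\Bigr).$$
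Put $y=u-k$. By convexity of $\binom zk$ on $[k-1,u-1]$, we have
$\rho_z\ge c(u-1-z)/y$. So the last sum is at most $y(1+\log y)/c$. Now
$c>\binom{u-1}k\ge\max\bigl(u-1,\binom{y+1}2\bigr)$, so this sum tends to $0$
as $u\to\infty$. Markov's inequality gives
$\prob(T>\tau/2)\le e^{-\theta\tau/4}$. As
$2\theta>\binom{u-2}{k-1}\ge u-2$, this proves (i).

Suppose that $T\le\tau/2$ and that $\F$ has span greater than $u$. At time
$\tau/2$ we can name at most two further sets whose arrival would make the
span exceed $u$. They arrive by time $\tau$ with probability at least
$(1-\sqrt q)^2$. This proves (iii).

For (ii), suppose first that for every $(u-1)$-set $U$, more than $u/2$ members
of $\F$ are not contained in $U$. Then, given $T\le\tau/2$, the probability
that $X\le u-1$ is at most $q^{u/4}$, and we are done.

Otherwise some $(u-1)$-set $U$ contains at least $c-u/2>\binom{u-1}k-u/2$
members of $\F$. Each point of $U$ then has degree at least
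$\binom{u-2}{k-1}-u/2\ge u/2-2$. So $\F_p$ covers $U$, except with probability
at most $uq^{u/2-2}$. If $U$ is covered and $X\le u-1$, then every member of
$\F$ not contained in $U$ has been discarded. There are at least
$c-\binom{u-1}k$ such members, and (ii) follows.
\end{proof}

\subsection{Spare points}\label{spare}
We need to allow weights. Let $g\colon[0,|V|-1]\to[0,\infty)$ be
non-increasing, put $\psi(x)=\sum_{y<x}g(y)$, and define
$$\cost(\F)=\ex\psi(X)=\sum_xg(x)\prob(X>x).$$
If $g\equiv1$ then $\cost(\F)=\ex X=|V|-\sum_xq^{d_\F(x)}$. We call $g$
{\it regular} if $k\ge3$, $|V|>u$, $g(u)\ge1$ and
$$g(x-1)\le2u\,g(x)\qquad\text{for }1\le x\le u.$$

\begin{lemma}\label{lspare}
There are a positive integer $K$ and a constant $\delta>0$ with the following
property. Suppose that $\F$ has span greater than $u$, and that either
\begin{itemize}
\item[(a)] $g\equiv1$, and $p\ge1/2$ or $c\ge K$; or
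\item[(b)] $g$ is regular and $u\ge K$.
\end{itemize}
Then some $\F'\subset V^{(k)}$ of order $c$ has
$\cost(\F')\le\cost(\F)-\delta$.
\end{lemma}

\begin{proof}
The hypothesis forces $k\ge2$ and $u\ge k+1$. We first try a copy of $\F^0$,
using
\begin{equation}\label{diff}
\cost(\F)-\cost(\F^0)=\sum_xg(x)\bigl(\prob(X^0\le x)-\prob(X\le x)\bigr).
\end{equation}
The terms with $x\le k$ vanish, since a family has span at most $k$ exactly
when it has at most one member. The terms with $x\ge u$ are non-negative.

If $u=k+1$ then some three members of $\F$ have span greater than $u$, so the
term $x=u$ is at least $p^3$, and we are done.

Next let $u\ge k+2$ be large. The point $u$ has degree $c-\binom{u-1}k$ in
$\F^0$, so $\prob(X^0\le u-1)\ge q^{c-\binom{u-1}k}$. By Lemma~\ref{ldist},
the terms $x=u-1$ and $x=u$ of~\eqref{diff} sum to at least
$g(u)(\beta-2ue^{-\beta u})$. The terms with $x\le u-2$ vanish if $u=k+2$, and
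otherwise they sum to at least
$$-\psi(u-1)\exp\Bigl(-\beta\binom{u-2}{k-1}\Bigr).$$
In case (a) we have $\psi(u-1)<u$ and $\binom{u-2}{k-1}\ge u-2$. In case (b)
with $u\ge k+3$, we have $\psi(u-1)\le u(2u)^ug(u)$ and
$\binom{u-2}{k-1}\ge\binom{u-2}2$. Hence there is a constant $u_1$ such
that~\eqref{diff} is at least $\beta/2$ when $u\ge u_1$.

Take $K=2^{u_1}$. If $u<u_1$ then $c<K$, so it remains to deal with the case
$g\equiv1$, $q\le1/2$ and $c<K$. Here we exchange a single set. Let $U$ be the
union of $\F$, and let $v\in U$ have least degree, say $d\ge1$. As
$c\le\binom{|U|-1}k$, some $k$-subset of $U-\{v\}$ is missing from $\F$. Choose
$A\in\F$ with $v\in A$, and a $k$-set $B\subset U-\{v\}$ with $B\notin\F$, so
that $t=|A-B|$ is as small as possible. Replacing $A$ by $B$ lowers the cost by
\begin{equation}\label{swap}
p\sum_{x\in A-B}q^{d_\F(x)-1}-p\sum_{y\in B-A}q^{d_\F(y)}.
\end{equation}
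If $t=1$ then this is at least $p^2q^{d-1}$. For $t\ge2$ we show that the
second sum is at most $q^{d-1}$. It is then cancelled by the term $x=v$, and
the other terms leave at least $pq^K$.

For $t=2$ the required bound is just $2q^d\le q^{d-1}$. So let $t\ge3$ and
$y\in B-A$. For each $E\in\F$ containing $v$, take $E$ itself if $y\in E$, and
$(E-\{v\})\cup\{y\}$ otherwise. By the minimality of $t$, this gives $d$
distinct members of $\F$ containing $y$. Again by minimality, $\F$ contains
the $(t-1)^2$ sets
$$(A-\{v,w\})\cup\{y,z\},\qquad w\in(A-B)-\{v\},\quad z\in(B-A)-\{y\}.$$
None of these has been counted already, since otherwise
$(A-\{w\})\cup\{z\}$ would be a member of $\F$ containing $v$ and closer to
$B$. Thus $d_\F(y)\ge d+(t-1)^2$, and the second sum in~\eqref{swap} is at
most $t2^{-(t-1)^2}q^d\le q^{d-1}$.
\end{proof}

\subsection{The colex order}\label{colex}
Fix $K$ and $\delta$ as in Lemma~\ref{lspare}. Call $c$ {\it exceptional} if
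some $k$-set containing $1$ has its position in the colex order within $K$ of
$c$. For $v\ge k$, at most
\begin{equation}\label{excep}
(2K+1)\binom{v-1}{k-1}+K\le4K\binom{v-1}{k-1}
\end{equation}
of the values $c\le\binom vk$ are exceptional. The next result is the key to
Theorem~\ref{tlex}.

\begin{proposition}\label{pcolex}
There is a constant $u_0\ge K$ with the following property. Suppose that
either $g\equiv1$, or $g$ is regular and $u\ge u_0$. Let $H$ be the maximum
degree of $\F^0$. Suppose that $\cost(\F)$ exceeds the least cost of a
subfamily of $V^{(k)}$ of order $c$ by less than $\delta q^H/2$.

Then $\F$ is isomorphic to $\F^0$, unless $p<1/2$ and $c$ is exceptional. In
that case it becomes isomorphic to $\F^0$ after at most $K$ of its sets are
replaced.
\end{proposition}

\begin{proof}
If $p<1/2$ and $c<K$ then there is nothing to prove. Otherwise, by
Lemma~\ref{lspare}, we may assume that $\F\subset[u]^{(k)}$.

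For $t\le u$ and $P\subset[t+1,u]$, with $l=k-|P|\in[0,t]$, call the family
$\{P\cup E:E\in[t]^{(l)}\}$ a {\it block}. It is an interval of the colex
order. The family $\G$ of all sets preceding it is invariant under
permutations of $[t]$. Choose a block, and a relabelling of $[u]$, such that
$$\F=\G\cup\{P\cup E:E\in\K\}\qquad\text{for some }\K\subset[t]^{(l)},$$
with $t$ as small as possible. (The choice $t=u$ is always available.) If $\K$
is empty or complete, or if $l\le1$ or $t-l\le1$, then $\F$ is isomorphic to
$\F^0$. So assume that none of these holds, and define
$$\K^*=\begin{cases}
\K&\text{if }|\K|\le\binom{t-1}l,\\
\{[t]-E:E\in[t]^{(l)}-\K\}&\text{otherwise.}
\end{cases}$$
In either case, a family of the same uniformity and order as $\K^*$ fits on
$t-1$ points. In the second case
\begin{equation}\label{dual}
d_\K(x)=d_{\K^*}(x)+|\K|-\binom{t-1}l.
\end{equation}
So in both cases $d_\F(x)=h+d_{\K^*}(x)$ for all $x\in[t]$, where $h\ge0$
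depends only on the block and on $c$. The same formula applies to $\F^0$, so
$h\le H$.

The family $\K^*$ has span $t$. For otherwise we may relabel $[t]$ so that
$d_{\K^*}(t)=0$. Then $\K\subset[t-1]^{(l)}$ in the first case, and
$\K\supset[t-1]^{(l)}$ in the second. We may therefore replace $(t,P)$ by
$(t-1,P)$ or $(t-1,P\cup\{t\})$ respectively, contrary to the choice of $t$.

Suppose that $p<1/2$ and $|\K^*|<K$. Then replacing fewer than $K$ sets turns
$\F$ into $\F^0$. Also $c$ is exceptional: as $l\ge2$, both the first set of
the block and the first set after it contain $1$.

In all other cases, Lemma~\ref{lspare}(a) applies to $\K^*$ on the ground set
$[t]$. So we can change $\K$, keeping its order, so as to increase
$$\Phi=\sum_{x\in[t]}q^{d_\F(x)}$$
by at least $\delta q^h$. If $g\equiv1$ then this is a contradiction.

It remains to obtain a contradiction when $g$ is regular. It is enough to show
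that, as $\K$ varies over the subfamilies of $[t]^{(l)}$ of the given order,
\begin{equation}\label{linear}
\cost(\F)=a-b\Phi-e,\qquad0\le e\le\tfrac12\delta g(u-1)q^h,
\end{equation}
where $a$ and $b\ge g(u-1)\ge1$ do not depend on $\K$.

Let $Y$ be the number of points of $[t]$ not covered by $\F_p$. Let $Z$ be the
number of points of $[t+1,u]-P$ not covered by $\G_p$. Define $Q$ by
$$\psi(X)=\psi(u-Z)-g(u-Z-1)Y-Q.$$
The expectation of $\psi(u-Z)$ does not depend on $\K$. By independence and
the symmetry of $\G$, we have $\ex\bigl(g(u-Z-1)Y\bigr)=b\Phi$, where
$$b=\ex\bigl(g(u-Z-1)\bigm|1\text{ is not covered by }\G_p\bigr)\ge g(u-1).$$

We turn to $\ex Q$. The event that no set of the block is kept makes a
contribution which does not depend on $\K$. So does the event that $\F_p$
consists of exactly one set, and this set lies in the block. Let $e$ be the
contribution of all other outcomes. For these outcomes $X=u-Z-Y\ge k+1$. So
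$Q\ge0$ by concavity of $\psi$, and $Q=0$ unless $Y\ge2$. In particular $e=0$
unless $u\ge k+3$.

Any two points $x,y\in[t]$ meet at least $h+\binom{u-3}{k-1}$ members of $\F$
between them. Indeed, if $t=u$ then $h=c-\binom{u-1}k$, and they meet at least
$c-\binom{u-2}k=h+\binom{u-2}{k-1}$ members. If $t<u$ then
$\G\supset[u-1]^{(k)}$, so at least $\binom{u-3}{k-1}$ members contain $y$ but
not $x$, while at least $h$ contain $x$. Hence
$$\prob(Y\ge2)\le u^2q^{h+\binom{u-3}{k-1}}.$$
If $u\ge k+4$ then $\binom{u-3}{k-1}\ge\binom{u-3}2$ and
$Q\le\psi(u)\le u(2u)^ug(u-1)$. If $u=k+3$ then $\binom{u-3}{k-1}=u-3$, and
$Y\ge2$ forces $Y=2$ and $Z=0$, so that $Q\le g(u-2)\le2u\,g(u-1)$. In both
cases~\eqref{linear} holds once $u_0$ is large enough.
\end{proof}

\section{Main results}\label{main}
We now combine the two previous sections. Let $r\ge4$, let $n\ge2r+3$ be
large, and let $\A$ be an optimal family of order $m$, with $s$ and $j$ as
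in~\eqref{sj}. The family $\C=\ner-\A$ has order $c=\binom{n-s}r+j$. Reversing
$[n]$ shows that $\A$ is isomorphic to $\Lex(m)$ if and only if $\C$ is
isomorphic to an initial segment of colex. Note that $W_0(\A)=n-\cost(\C)$
when $g\equiv1$.

\subsection{Full stars}
The first step needs no condition on $j$.

\begin{lemma}\label{lstars}
Suppose that $p\ge1/2$ or $c\ge K$. Then $\A$ contains as many stars as any
family of order $m$ can, namely $s$ if $j=0$ and $s-1$ if $j>0$.
\end{lemma}

\begin{proof}
Otherwise $\C$ has larger span than necessary. By Lemma~\ref{lspare} we could
then increase $W_0$ by $\delta$. But $W=W_0+o(1)$ by~\eqref{w0}.
\end{proof}

The hypothesis holds whenever $s\le r$, since then
$c\ge\binom{n-r}r\ge n/2$.

\subsection{Adjacent pairs}
\begin{proof}[Proof of Theorem~\ref{tkw}]
As $\binom{n-r}{r-1}\le j<\binom{n-s}{r-1}$, we have $s<r$. By
Lemma~\ref{lstars} we may assume that
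$\A=\St_1\cup\cdots\cup\St_{s-1}\cup\R$ with $\R\subset[s,n]^{(r)}$. We
evaluate~\eqref{w2} for all families of this form and of order $m$. Write
$\adj$ for the number of adjacent pairs in a family.

If $x\ge s$ then $d_\C(x)\ge c-\binom{n-s}r=j\ge\kappa+\Delta_2$. So the terms
with centre $x\ge s$ sum to $o(q^\kappa)$.

If $x<s$ then $\C\cap\St_x$ is empty, so the terms of $W_0$ and $W_1$ with
centre $x$ have a sum which does not depend on $\R$. Since $n\ge2r+3$, we have
$\binom{n-r-3}{r-2}\ge\binom{n-r-3}2\ge n^2/9$. So, by~\eqref{nbhd}, the terms
of $W_2$ with centre $x$ sum to
$\lambda^2q^\kappa\bigl(\adj(\A-\St_x)+o(1)\bigr)$. Each member of $\R$ is
adjacent to exactly $r(s-2)$ sets that meet $[s-1]$ and avoid $x$. Hence
$$W(\A)=a+\lambda^2q^\kappa\bigl((s-1)\adj(\R)+o(1)\bigr),$$
where $a$ does not depend on $\R$. As $\adj(\R)$ is an integer, it is as large
as possible when $\A$ is optimal.
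\end{proof}

For example, let $m=D+\binom{n-r}2$, so that $s=2$ and Theorem~\ref{tkw}
applies. The members of $\Lex(m)$ avoiding $1$ all contain $[2,r-1]$, and may
be viewed as the edges of a graph on $[r,n]$. The complement of this graph has
$n-r$ edges, not all pairwise adjacent. A clique on $n-r$ points has the same
number of edges as our graph, and its complement is a star. For graphs with
given numbers of vertices and edges, the numbers of adjacent pairs in the
graph and in its complement differ by a constant. So the clique has more
adjacent pairs, and $\Lex(m)$ is not optimal.

\subsection{Proof of main result}
\begin{proof}[Proof of Theorem~\ref{tlex}]
Suppose first that $s\ge r+1$. As $j\le\binom{n-r-2}{r-1}$, the initial
segment of colex of order $c$ has maximum degree
$$H\le\binom{n-r-2}{r-1}+\binom{n-r-3}{r-2}=\Delta_0-\Delta_2.$$
By~\eqref{w0}, the family $\C$ minimizes the cost for $g\equiv1$ up to an
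error $o(q^H)$. So Proposition~\ref{pcolex} gives the result.
By~\eqref{excep}, at most $4KD$ of these values of $m$ are exceptional.

Now let $s\le r$. If $j=0$ then we are done by Lemma~\ref{lstars}. So let
$j>0$. By the same lemma we may assume that $\C\subset[s,n]^{(r)}$. Put
$$\C^*=\{[s,n]-A:A\in\A\cap[s,n]^{(r)}\}.$$
This family has order $\binom{n-s}{r-1}-j\ge K$, which is small enough to fit
on $n-s$ points. By~\eqref{dual}, $d_\C(x)=j+d_{\C^*}(x)$ for $x\ge s$. If
$\C^*$ had span $n-s+1$ then, by Lemma~\ref{lspare}, we could increase $W_0$ by
$\delta q^j$. As $j\le\Delta_0-\Delta_1$, this would increase $W$,
by~\eqref{w0}. So some point, say $s$, has degree $0$ in $\C^*$. With
$V=[s+1,n]$ and $k=r-1$, this means that
\begin{equation}\label{form}
\C=V^{(r)}\cup\{\{s\}\cup F:F\in\F\}
\end{equation}
for some $\F\subset V^{(k)}$ of order $j$. From now on $u$, $X$ and $H$ refer
to $\F$. We have $u\le n-r-2$, and so
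$H\le\binom{n-r-3}{r-2}=\Delta_1-\Delta_2$.

We evaluate~\eqref{w1} for all families of the form~\eqref{form} with
$|\F|=j$. Terms of size $O(q^\kappa)$ may be absorbed into the error.

The terms with centre $x<s$ have a constant sum, and the term of $W_0$ with
centre $s$ is $q^j$. The terms of $W_1$ with centre $s$ are indexed by the
$r$-sets $A$ that meet $[s-1]$ and avoid $s$. The term for $A$ is
$$\lambda q^{\Delta_0+|\{F\in\F:F\cap A\ne\emptyset\}|}
=\lambda q^{\Delta_0}\,\prob(A\text{ misses the union of }\F_p).$$
These terms therefore sum to
$$\lambda q^{\Delta_0}\,\ex\left[\binom{n-1-X}r-\binom{n-s-X}r\right].$$

Now consider a centre $x\in V$. The term of $W_0$ has exponent
$\binom{n-s-1}{r-1}+d_\F(x)$. This is at least $\kappa$ if $s<r$, and is
$\Delta_0+d_\F(x)$ if $s=r$. In $W_1$, suppose that the set $A$ contains a
point $y\in V$. Then at least $\binom{n-s-2}{r-2}\ge\Delta_1$ members of $\C$
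contain both $x$ and $y$, and none of them is in $\Gamma_x(\{A\})$, so the
term is $O(q^\kappa)$. The only other possibility is that $s=r$ and $A=[r]$,
which gives the term $\lambda q^{\Delta_0+d_\F(x)}$. Finally,
$\sum_{x\in V}q^{d_\F(x)}=|V|-\ex X$.

Collecting these terms, we obtain
\begin{equation}\label{final}
W(\A)=a-\lambda q^{\Delta_0}\bigl(\cost(\F)+O(q^{\Delta_1-o(\Delta_2)})\bigr).
\end{equation}
Here $a$ does not depend on $\F$, and the cost is taken with respect to
$$g(x)=b+\binom{n-2-x}{r-1}-\binom{n-s-1-x}{r-1}
=b+\sum_{i=3}^{s+1}\binom{n-i-x}{r-2},$$
where $b=0$ if $s<r$ and $b=1/p$ if $s=r$. So, for our optimal family, $\F$
minimizes this cost up to an error $o(q^H)$.

The function $g$ is non-increasing. For $1\le x\le u$ we have
$n-3-x\ge r-1$, so $g(x)\ge1$ and
$$g(x-1)\le g(x)+\binom{n-2-x}{r-2}\le g(x)+(r-1)\binom{n-3-x}{r-2}
\le r\,g(x).$$
As $r=k+1\le2u$, $k\ge3$ and $|V|>u$, the function $g$ is regular. If
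$u\ge u_0$ then Proposition~\ref{pcolex} applies directly. If $u<u_0$ then
$r$, $j$, $H$ and $X$ are all bounded, and
$\cost(\F)=g(0)(\ex X+O(1/n))$. So $\F$ minimizes $\ex X$ up to an error
$o(1)$, and Proposition~\ref{pcolex} applies with $g\equiv1$.

If $\F$ is isomorphic to an initial segment of colex then so is $\C$,
by~\eqref{form}. By~\eqref{excep}, the number of exceptional values of $m$
with $s\le r$ is at most $4Kr\binom{n-r-3}{r-2}\le4KD$, because
\begin{equation}\label{sum}
r\binom{n-r-1}{r-2}\le\sum_{i=2}^{r+1}\binom{n-i}{r-2}\le D.
\end{equation}
This completes the proof.
\end{proof}

The first paragraph of this proof also works for $r=2$ and $r=3$, provided
that $s\ge(\log n)^2$. Indeed, by the Hilton--Milner theorem~\cite{hm}, an
intersecting family lying in no star has order at most $D-\Delta_0+1$, and two
stars share at most $D-\Delta_0$ sets. With (B), this gives
$|W-W_0|\le n^{O(1)}q^{\Delta_0}$. This is $o(q^H)$, since
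$H\le\binom{n-s}{r-1}\le\Delta_0-(s-r-1)$.

\begin{proof}[Proof of Corollary~\ref{almost}]
There are $N-D-1=\Omega(N)$ values of $m$, and $D=rN/n$. Suppose that
$r=o(\sqrt n)$. Then only $o(N)$ values of $m$ are exceptional or have
$s<\max(r+2,(\log n)^2)$, and for all the others $\Lex(m)$ is the unique
optimal family. So we may assume that $r\ge5$.

If neither theorem applies then $s\le r+1$ and $j$ takes one of at most
$2\binom{n-r-1}{r-2}$ values. By~\eqref{sum} there are at most $2D$ such $m$.
Including the exceptional values, we lose $O(D)$ values in all, which is
$o(N)$ when $r\le n^{2/3}$. If $r>n^{2/3}$ then Theorem~\ref{tkw} alone covers
all but at most $n\binom{n-r}{r-1}\le nrNe^{-r^2/n}=o(N)$ values.
\end{proof}

\section{Concluding remarks}\label{end}
Our results do not settle every case of Problem~\ref{puni}. For
$\binom{n-r-2}{r-1}<j<\binom{n-r}{r-1}$, Lemma~\ref{lstars} shows that an
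optimal family contains $s-1$ stars, but the terms of~\eqref{w2} compete and
we have not determined the rest of the family. Nor does Theorem~\ref{tkw} say
which solution of the Kleitman--West problem to take when there are several.
We have also left out some small values of $s$ for $r\le4$, and the cases
$n=2r+1$ and $n=2r+2$. The case $n=2r+1$ may well behave differently, since
most intersecting families then lie in no star (see~\cite{bddls,li}).

\begin{question}
Let $n=2r+1$ be large. For which $p$ is every union of stars optimal?
\end{question}

The exceptional orders in Theorem~\ref{tlex} cannot be removed for all $p$.
Let $n\ge2r+4$ and
$$c=\binom{r+2}r+\binom{r+1}{r-1}+\cdots+\binom53+4.$$
The initial segment of colex of order $c$ ends in a block with $t=5$ and
$l=2$, in which $\K$ is a triangle with a pendant edge. If $p<(3-\sqrt5)/2$
then, by the example in \S\ref{intro}, replacing $\K$ by a star with four
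edges increases $W_0$ by a positive constant times $q^h$. Here
$h\le\Delta_0-\Delta_1$, so by~\eqref{w0} the family $\Lex(N-c)$ is not
optimal for large $n$.

\begin{question}
What is the least $p_0$ such that, for all $p>p_0$, every initial segment of
colex minimizes the expected span among families of its uniformity and order?
We have $(3-\sqrt5)/2\le p_0\le1/2$.
\end{question}

Finally, we have kept $p$ fixed. For extremely small $p$, an optimal family
must minimize the number of disjoint pairs, and for dense families the
lexicographic order does not do this~\cite{ak,dgs}.

\begin{question}
How quickly may $p$ tend to $0$ with $n$ if every union of stars is to remain
optimal?
\end{question}

\end{document}
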